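\documentclass{amsart}
\usepackage{amscd,amssymb,url}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\sset}{\mathbf{SSet}}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\newcommand{\Spc}{\mathbf{Spaces}}
\newcommand{\SpN}{Sp^{\mathbb{N}}(\cat{C},K)}
\newcommand{\SpS}{Sp^{\Sigma}(\cat{C},K)}
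\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Spectra and symmetric spectra without a symmetry hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a cofibrant object of a symmetric monoidal model category
acting on a model category $\cat{C}$. Hovey joined the spectra $\SpN$ to
the symmetric spectra $\SpS$ by a zigzag of Quillen equivalences, given
a homotopy from the cyclic permutation of $K^{\otimes 3}$ to the
identity. We determine the relation between these categories for every
$K$. Symmetric spectra always form a subcategory of spectra, in the
homotopy coherent sense, and we identify both its objects and its maps
by conditions in the homotopy category of $\cat{C}$. For stable
categories this recovers a theorem of Lurie, and the subcategory is
full. In general it is not full, and we say exactly when it is. We
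deduce necessary and sufficient conditions for the forgetful functor to
be a Quillen equivalence. As an application, we find all the pointed
simplicial sets $K$ for which the two stabilizations agree.
\end{abstract}

\maketitle

\section*{Introduction}

There are two standard ways to stabilize a model category with respect
to an object $K$, and our aim is to say precisely how they differ.
Let $\cat{D}$ be a symmetric monoidal model category, $K$ a cofibrant
object of $\cat{D}$, and $\cat{C}$ a $\cat{D}$-model category. When
$\cat{C}$ and $\cat{D}$ are left proper and cellular,
Hovey~\cite{hovey} constructs stable model structures on the category
$\SpN$ of spectra and the category $\SpS$ of symmetric spectra. The
first is easier to compute with. The second is the one on which $K$ acts
invertibly and which, for $\cat{C}=\cat{D}$, has a smash product.

Hovey's comparison theorem~\cite[Corollary~9.4]{hovey} connects the two
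by a zigzag of Quillen equivalences. It requires a homotopy of a special
form from the cyclic permutation $c$ of $K^{\otimes 3}$ to the identity,
as well as cofibrancy of the unit and of the domains of the generating
cofibrations of $\cat{D}$. He asks whether there is a direct Quillen
equivalence and how far the hypotheses can be weakened. He also records
an obstruction, due to Jeff Smith, which shows that they cannot simply
be dropped.

Our first result assumes nothing beyond what is used to construct the
two model structures. Write $\Omega Y=Y^{K}$. Call an $\Omega$-spectrum
$X$ \emph{balanced} if, for every $n$, the permutation $c$ induces the
identity of $\Omega^{3}X_{n}$ in $\ho\cat{C}$. We prove in
Theorem~\ref{thm-image} that the derived forgetful functor from $\SpS$
to $\SpN$ is an inclusion of path components on all function complexes,
and we find its image. \emph{An $\Omega$-spectrum comes from a symmetric
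$\Omega$-spectrum if and only if it is balanced, and the symmetric
structure is then unique up to a contractible choice. A map $f$ between
balanced $\Omega$-spectra comes from a map of symmetric spectra if and
only if the homotopy equalizer of $f$ with itself is balanced.}

This leads to the best possible form of the comparison theorem,
Theorem~\ref{thm-comparison}. \emph{The forgetful functor is a Quillen
equivalence if and only if every $\Omega$-spectrum is balanced.} The
condition involves only the action of $\ho\cat{D}$ on $\ho\cat{C}$. It
is tested one object at a time, and the homotopies need be neither
natural nor coherent. It is also necessary for the weakest conclusion of
Hovey's comparison, a natural bijection between maps of suspension
spectra in the two homotopy categories. For $\cat{C}=\cat{D}$ it says
that Smith's obstruction is the only one.

The forgetful functor need not be full (Example~\ref{ex-not-full}). It
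is full exactly when balanced $\Omega$-spectra are closed under homotopy
equalizers. This is so if $\cat{C}$ is stable, if $K$ is a suspension,
or if $K$ is a connected pointed simplicial set, and in these cases
$\SpS$ is Quillen equivalent to an explicit Bousfield localization of
$\SpN$. Finally, we settle the comparison problem in its original
setting. For pointed simplicial sets, the forgetful functor is a Quillen
equivalence if and only if either $K\simeq S^{0}$, or $K$ is connected
and its reduced homology with coefficients in each prime field has total
dimension at most one (Theorem~\ref{thm-spaces}). Here $K$ need not be
finite.

Some questions remain. Our criterion for fullness refers to all balanced
$\Omega$-spectra, and we have no equivalent condition on $K$ alone. Nor
do we have a homological classification like Theorem~\ref{thm-spaces}
when $K$ is an arbitrary unbounded spectrum.

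The comparison problem has been studied many times. For $K=S^{1}$ it was
solved in~\cite{hss}, and the cyclic permutation condition goes back to
Voevodsky~\cite{voevodsky}. In the setting of presentable
$\infty$-categories, Robalo~\cite{robalo} showed that it is enough for
$c$ to be the identity in the homotopy category. Annala and
Iwasa~\cite[Section~1]{annala-iwasa} showed that the forgetful functor
is always conservative, and that it is an equivalence if the cyclic
permutation of some $K^{\otimes n}$ with $n\geq 2$ is the identity.
Bachmann, Elmanto, Hoyois, Khan, Sosnilo and Yakerson~\cite{behksy} give
a criterion in which the permutation need only become trivial in a
telescope. In the presentable case, Corollary~\ref{cor-unit} and the
last statement of Corollary~\ref{cor-permutation} are close to their
criterion, and we claim little novelty for these two statements.

The result closest to ours is due to Lurie, and is recorded by
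Hoyois~\cite[Proposition~1]{hoyois}. For a \emph{stable} presentably
symmetric monoidal $\infty$-category, it says that the forgetful functor
is fully faithful, and that its image consists of the $X$ for which a
$3$-cycle acts trivially on every $\Omega^{5}X_{n}$. So in the stable
case the description of the objects, and the use of the plus
construction to obtain it, are Lurie's. We also use the observation
of~\cite[Proposition~3.2]{behksy}, which builds on~\cite{nikolaus}, that
the group completion theorem makes the map from a telescope to a
localization an epimorphism. What we add is the unstable theory, where
knowing the objects of the image no longer determines its maps. The main
new step is Proposition~\ref{prop-equalizer}, which turns the
obstruction attached to a map into one attached to an object.

We set up the forgetful functor in Section~\ref{sec-forget}, and treat
acyclic maps and equalizers in Section~\ref{sec-acyclic}. The image of
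the forgetful functor is found in Section~\ref{sec-image}, and the
comparison theorem follows in Section~\ref{sec-comparison}.
Section~\ref{sec-full} is about fullness, and Section~\ref{sec-examples}
contains the classification results. An Appendix verifies that the two
model categories present the expected homotopy limits.

The reader will need the basic theory of $\infty$-categories~\cite{htt}
as well as that of model categories. References to~\cite{hovey} follow
the numbering of the preprint of April 2000.

\section{The forgetful functor}\label{sec-forget}

From now on $\cat{D}$ is a left proper cellular symmetric monoidal model
category with unit $S$, $\cat{C}$ is a left proper cellular
$\cat{D}$-model category, and $K\in\cat{D}$ is cofibrant. Cellularity
serves only to make Bousfield localizations exist, so combinatorial
model categories would do equally well. In this section we describe the
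forgetful functor, first as a Quillen functor and then as a map between
homotopy limits.

For a finite set $P$ we put $\Omega^{P}Y=Y^{K^{\otimes P}}$, and we
identify $m$ with $\{1,\dots,m\}$. The symmetric group $\Sigma_{m}$ acts
on $K^{\otimes m}$, and so on $\Omega^{m}$. We write $\Alt_{m}$ for the
alternating group and $c$ for a generator of $\Alt_{3}$; note that $c$
is a commutator in $\Sigma_{3}$. The unions of these groups over all $m$
are $\Sigma_{\infty}$ and $\Alt_{\infty}$. Brackets $[-,-]$ denote maps
in a homotopy category.

We recall what we need from~\cite{hovey}. An object of $\SpN$ is a
sequence of objects $X_{n}$ of $\cat{C}$ with maps
$X_{n}\otimes K\to X_{n+1}$. An object of $\SpS$ has in addition an
action of $\Sigma_{n}$ on $X_{n}$, such that the iterated structure maps
are $\Sigma_{n}\times\Sigma_{p}$-equivariant. In both categories the
evaluation functor $\Ev_{n}$ has a left adjoint $F_{n}$, and there is a
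projective model structure whose weak equivalences and fibrations are
defined levelwise. An \emph{$\Omega$-spectrum} is a level fibrant $X$
for which the maps $X_{n}\to\Omega X_{n+1}$ are weak equivalences. These
maps are corepresented by maps
$s_{n}^{A}\colon F_{n+1}(A\otimes K)\to F_{n}A$. Let $\cat{G}$ be a set
of cofibrant replacements for the domains and codomains of the
generating cofibrations of $\cat{C}$. The \emph{stable model structure}
is the left Bousfield localization of the projective one at the
$s_{n}^{A}$ with $A\in\cat{G}$. Its fibrant objects are the
$\Omega$-spectra, and $s_{n}^{A}$ is a stable equivalence for every
cofibrant $A$~\cite[Theorems~3.4 and~7.8]{hovey}. We use the stable
model structures unless we say otherwise.

\begin{lemma}\label{lem-quillen}
The forgetful functor $U\colon\SpS\to\SpN$ is a right Quillen functor.
Its left adjoint $V$ satisfies $VF_{n}\cong F_{n}$.
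\end{lemma}

\begin{proof}
Define $VX$ to be the coequalizer in $\SpS$ of the two maps
\[
\coprod_{n}F_{n+1}(X_{n}\otimes K)\rightrightarrows\coprod_{n}F_{n}X_{n}
\]
given by the $s_{n}^{X_{n}}$ and by the structure maps of $X$. A map
$VX\to Y$ is a family of maps $X_{n}\to Y_{n}$ commuting with the
structure maps, so $V$ is left adjoint to $U$. Since $\Ev_{n}U=\Ev_{n}$,
we have $VF_{n}\cong F_{n}$, and the adjunction is Quillen for the
projective model structures. Moreover $V$ takes $s_{n}^{A}$ to
$s_{n}^{A}$. The universal property of Bousfield
localization~\cite[Theorem~2.2]{hovey} finishes the proof.
\end{proof}

We write $\cat{C}_{\infty}$ for the $\infty$-category obtained by
inverting the weak equivalences of $\cat{C}$, or equivalently those of
its subcategory $\cat{C}^{f}$ of fibrant objects. Its homotopy category
is $\ho\cat{C}$, its mapping spaces $\map(-,-)$ are the homotopy
function complexes, and it has all small limits and colimits. A Quillen
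adjunction induces an adjunction of $\infty$-categories, which is an
equivalence exactly for Quillen equivalences.
See~\cite[Chapter~7]{cisinski} and~\cite{hinich}. We regard spaces as
$\infty$-groupoids, so that their limits and colimits are homotopy
limits and colimits, and we enlarge the universe when necessary.

Let $\Sigma$ be the groupoid of finite sets and bijections. Let
$\cat{B}$ be the $(2,1)$-category with one object whose endomorphisms
form $\Sigma$, with disjoint union as composition. Let $\cat{I}$ be the
category of the sets $n$, $n\geq0$, and injections, and let
$\mathbb{N}\subset\cat{I}$ be the subcategory of standard inclusions.
There is a functor $p\colon\cat{I}\to\cat{B}$ that takes
$i\colon m\to n$ to the complement $n\setminus i(m)$.

\begin{definition}\label{defn-action}
An \emph{action} on an $\infty$-category $\cat{M}$ is a functor
$\cat{B}^{\op}\to\Cat$ with value $\cat{M}$. We write $\Omega^{P}$ for
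the endofunctor given by a finite set $P$. Restricting along $p$, we
define
\[
\Sym(\cat{M})=\lim_{\cat{I}^{\op}}\cat{M},\qquad
\Seq(\cat{M})=\lim_{\mathbb{N}^{\op}}\cat{M},
\]
and we let $U\colon\Sym(\cat{M})\to\Seq(\cat{M})$ be the restriction
functor.
\end{definition}

The functors $(-)^{K^{\otimes P}}$ define an action on $\cat{C}^{f}$
that preserves weak equivalences. They therefore define an action on
$\cat{C}_{\infty}$. The next proposition is proved in the Appendix.

\begin{proposition}\label{prop-rectify}
There are equivalences
\[
\SpN_{\infty}\simeq\Seq(\cat{C}_{\infty})\quad\text{and}\quad
\SpS_{\infty}\simeq\Sym(\cat{C}_{\infty}),
\]
compatible with the derived functors of $U$ and of each $\Ev_{n}$.
\end{proposition}

An object of $\Seq(\cat{M})$ is a sequence of objects $X_{n}$ of
$\cat{M}$ with equivalences $X_{n}\simeq\Omega X_{n+1}$.

\begin{definition}\label{defn-balanced}
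An object $X$ of $\Seq(\cat{M})$ is \emph{balanced} if $c$ acts as the
identity of $\Omega^{3}X_{n}$ in $\ho\cat{M}$ for all $n$. An object $Y$
of $\cat{M}$ is an \emph{infinite loop object} if $Y\simeq X_{0}$ for
some $X\in\Seq(\cat{M})$.
\end{definition}

Both notions can be read off from $\ho\cat{M}$. If $X$ is in
$\Seq(\cat{M})$, then so are $(X_{1},X_{2},\dots)$ and
$(\Omega X_{0},X_{0},X_{1},\dots)$. Hence every $X_{n}$ is an infinite
loop object, and the infinite loop objects are exactly the objects
equivalent to $\Omega Y$ for an infinite loop object $Y$.

\begin{lemma}\label{lem-balanced}
Let $X\in\Seq(\cat{M})$ and $r\geq3$. If $\Alt_{r}$ acts trivially on
$\Omega^{r}X_{n}$ in $\ho\cat{M}$ for all $n$, then $\Alt_{m}$ acts
trivially on $\Omega^{m}X_{n}$ for all $m$ and $n$. In particular, the
hypothesis holds if and only if $X$ is balanced.
\end{lemma}

\begin{proof}
If $m\geq r$, apply $\Omega^{m-r}$ to see that some $3$-cycle acts
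trivially on $\Omega^{m}X_{n}$. The kernel of the action of $\Sigma_{m}$
is normal, so it contains $\Alt_{m}$. If $m<r$, use the
$\Sigma_{m}$-equivariant equivalence
$\Omega^{m}X_{n}\simeq\Omega^{m}\Omega^{r-m}X_{n+r-m}$.
\end{proof}

\section{Acyclic maps}\label{sec-acyclic}

This section contains the homotopy theory on which the paper rests. We
recall two classical theorems, and then study diagrams indexed by an
acyclic space.

A map of spaces is \emph{acyclic} if each of its homotopy fibers has the
integral homology of a point. A map of spaces is an \emph{inclusion of
components} if it is an equivalence onto a union of path components. For
the following theorem, see~\cite{hausmann-husemoller} or~\cite{raptis}.

\begin{theorem}\label{thm-acyclic}
An acyclic map $g\colon T\to G$ is an epimorphism, in the sense that the
fold map $G\amalg_{T}G\to G$ is an equivalence. Thus
$\map(G,W)\to\map(T,W)$ is an inclusion of components for every space
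$W$. Its image consists of the maps that kill the kernel of
$\pi_{1}(T,t)\to\pi_{1}(G,gt)$ for every $t\in T$.
\end{theorem}

The presheaf on $\cat{B}$ represented by the unique object has
underlying space $\Sigma$. Composing $p$ with the Yoneda embedding gives
an $\cat{I}$-diagram of presheaves on $\cat{B}$. Its underlying diagram
of spaces takes every object to $\Sigma$, and takes $i\colon m\to n$ to
the map $P\mapsto(n\setminus i(m))\amalg P$. For the rest of the paper,
\[
g\colon T=\colim_{\mathbb{N}}\Sigma\longrightarrow
G=\colim_{\cat{I}}\Sigma
\]
denotes the resulting map of presheaves, or its underlying map of
spaces. Note that $T\simeq\mathbb{Z}\times B\Sigma_{\infty}$ as a space.

\begin{theorem}[Barratt--Priddy, Quillen]\label{thm-bpq}
The map $g$ is acyclic, and on each component the kernel of $\pi_{1}g$
is $\Alt_{\infty}$.
\end{theorem}

Here is how this form of the theorem follows from the usual ones; see
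also~\cite{lehner}. By~\cite{thomason}, $G$ is the classifying space of
the category of pairs $(m,P)$, in which a map $(m,P)\to(n,Q)$ is an
injection $i\colon m\to n$ together with a bijection
$(n\setminus i(m))\amalg P\cong Q$. This is Quillen's category
$\Sigma^{-1}\Sigma$. Its classifying space is a grouplike $H$-space
whose homology is the localization of $H_{*}(\Sigma)$ at
$\pi_{0}\Sigma$~\cite{grayson}. So $g$ is a homology isomorphism, and it
factors through the plus construction
$\mathbb{Z}\times B\Sigma_{\infty}^{+}$. The space
$B\Sigma_{\infty}^{+}\simeq\Omega_{0}^{\infty}S^{\infty}$ is
simple~\cite{barratt-priddy,weibel}, so
$\mathbb{Z}\times B\Sigma_{\infty}^{+}\to G$ is an equivalence by
Whitehead's theorem.

A functor $\cat{A}\to\cat{A}'$ of $\infty$-categories is a
\emph{monomorphism} if $\map(\cat{L},\cat{A})\to\map(\cat{L},\cat{A}')$
is an inclusion of components for every $\infty$-category $\cat{L}$. We
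say that a functor $\cat{L}\to\cat{A}'$ \emph{lifts} if it lies in the
image; its space of lifts is then contractible. The cases
$\cat{L}=\Delta^{0}$ and $\cat{L}=\Delta^{1}$ explain what it means for
an object or a map to lift.

\begin{lemma}\label{lem-mono}
A monomorphism $\cat{A}\to\cat{A}'$ is an inclusion of components on
each mapping space, with image the maps that lift. A functor
$\cat{L}\to\cat{A}'$ lifts if and only if the image of every map of
$\cat{L}$ lifts.
\end{lemma}

\begin{proof}
Mapping spaces are the fibers of
$\map(\Delta^{1},-)\to\map(\partial\Delta^{1},-)$, which gives the first
claim. For the second, recall that
$\cat{A}\mapsto\map(\Delta^{\bullet},\cat{A})$ embeds $\Cat$ fully
faithfully in simplicial spaces~\cite{joyal-tierney}. The simplicial
space of $\cat{A}$ is levelwise a union of components of that of
$\cat{A}'$. By the Segal condition, it contains a simplex as soon as it
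contains the vertices and edges of that simplex. An object lifts if its
identity map does, so the claim follows.
\end{proof}

Let $Z$ be the Poincar\'e homology $3$-sphere with an open ball removed,
and choose a base point $z_{0}$. Then $Z\to *$ is acyclic, and
$\Gamma=\pi_{1}Z\cong SL_{2}(\mathbb{F}_{5})$ is a perfect group with
quotient $\Alt_{5}$. We fix the corresponding map $Z\to B\Sigma_{5}$.

For an $\infty$-category $\cat{M}$, put $\cat{M}^{Z}=\Fun(Z,\cat{M})$.
We have $\map(\cat{L},\cat{M}^{Z})\simeq\map(Z,\map(\cat{L},\cat{M}))$,
so the diagonal $\cat{M}\to\cat{M}^{Z}$ is a monomorphism by
Theorem~\ref{thm-acyclic}.

\begin{definition}\label{defn-constant}
An object, map, or diagram in $\cat{M}^{Z}$ is \emph{constant} if it
lifts to $\cat{M}$. For a map $u$ in any $\infty$-category, $E(u)$
denotes the equalizer of the pair $(u,u)$, when it exists.
\end{definition}

By Theorem~\ref{thm-acyclic}, an object of $\cat{M}^{Z}$ is constant if
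and only if $\Gamma$ acts trivially, in $\ho\cat{M}$, on its value at
$z_{0}$. A map between constant objects with values $P$ and $Q$ is the
same thing as a map $Z\to\map(P,Q)$, and it need not be constant. The
following proposition shows that this failure is always detected by an
object.

\begin{proposition}\label{prop-equalizer}
Suppose $\cat{M}$ has equalizers, and $u$ is a map between constant
objects of $\cat{M}^{Z}$. Then $u$ is constant if and only if the object
$E(u)$ is constant.
\end{proposition}

\begin{proof}
Limits in $\cat{M}^{Z}$ are formed pointwise, so $E(u)$ is constant if
$u$ is.

Conversely, suppose $E(u)$ is constant. Let $P$ and $Q$ be the values of
the domain and codomain of $u$, and put $M=\map(P,P)$ and $W=\map(P,Q)$.
Then $u$ is a map $\phi\colon Z\to W$, and we must show that $\phi$ is
null. Define $\psi\colon Z\times M\to W$ by $\psi(z,a)=\phi(z)\circ a$.
Applying $\map(P,-)$ pointwise to $E(u)$, we obtain a constant diagram
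of spaces $z\mapsto E_{z}$. The space $E_{z}$ is the equalizer of
$\psi(z,-)$ with itself. So it is the space of pairs $(a,\ell)$, where
$a\in M$ and $\ell$ is a loop in $W$ based at $\psi(z,a)$.

The fiber of $E_{z}\to M$ over the identity $1\in M$ is the space of
loops in $W$ based at $\phi(z)$. Put $\pi=\pi_{1}(W,\phi(z_{0}))$. The
inclusions of these fibers give a function
\[
\pi\longrightarrow\pi_{0}E_{z_{0}}.
\]
This function is $\Gamma$-equivariant, where $\gamma\in\Gamma$ acts on
$\pi$ through conjugation by $\phi_{*}\gamma$. By the exact sequence of
the fibration $E_{z_{0}}\to M$, two elements of $\pi$ have the same
image if and only if they are conjugate under the subgroup
$H=\psi_{*}\pi_{1}(M,1)$ of $\pi$.

Now $\Gamma$ acts trivially on $\pi_{0}E_{z_{0}}$, because the diagram
is constant. So for $\alpha,\beta\in\phi_{*}\Gamma$ there is an $h\in H$
with $\beta\alpha\beta^{-1}=h\alpha h^{-1}$. But $H$ commutes with
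$\phi_{*}\Gamma$, since these subgroups are the images of the two
factors of $\pi_{1}(Z\times M)$. Hence $\beta\alpha\beta^{-1}=\alpha$.
The group $\phi_{*}\Gamma$ is thus both abelian and perfect, so it is
trivial. By Theorem~\ref{thm-acyclic}, $\phi$ is null.
\end{proof}

\section{The image of the forgetful functor}\label{sec-image}

We now find the image of $U$ for an arbitrary action. We begin with
actions on spaces, which are the same as presheaves on $\cat{B}$.

\begin{proposition}\label{prop-spaces}
Suppose $\Phi$ is a space with an action. Then
$\Sym(\Phi)\to\Seq(\Phi)$ is an inclusion of components, and its image
consists of the balanced points.
\end{proposition}

\begin{proof}
By the Yoneda lemma, the map in question is
\[
g^{*}\colon\map(G,\Phi)\to\map(T,\Phi),
\]
where the mapping spaces are those of presheaves on $\cat{B}$. Colimits
and equivalences of presheaves are determined on underlying spaces. So
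$g$ is an epimorphism of presheaves, by Theorems~\ref{thm-acyclic}
and~\ref{thm-bpq}, and $g^{*}$ is an inclusion of components.

A map $x\colon T\to\Phi$ extends over $G$ if and only if
$j\colon\Phi\to\Phi\amalg_{T}G$ has a retraction $r$. The map $j$ is a
pushout of an epimorphism, and so is an epimorphism. Hence $jrj\simeq j$
implies $jr\simeq1$. Therefore $x$ extends if and only if $j$ is an
equivalence. The same reasoning applies to the underlying spaces. It
follows that $x$ extends as a map of presheaves if and only if it
extends as a map of spaces. By Theorems~\ref{thm-acyclic}
and~\ref{thm-bpq} again, this happens exactly when $x$ kills
$\Alt_{\infty}$ on every component of $T$.

Let $(x_{n})$ be the point of $\Seq(\Phi)$ corresponding to $x$. On the
$n$th copy of $\Sigma$ in the telescope $T$, the map $x$ is
$P\mapsto\Omega^{P}x_{n}$. The subgroups $\Alt_{\infty}$ are the unions
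of the subgroups $\Alt_{m}\subseteq\pi_{1}(\Sigma,m)$ coming from these
copies. So $x$ extends if and only if $\Alt_{m}$ acts trivially on
$\Omega^{m}x_{n}$ for all $m$ and $n$. By Lemma~\ref{lem-balanced}, this
says that $x$ is balanced.
\end{proof}

If $\cat{M}$ has an action, restricting the action of $\Sigma_{5}$ on
$\Omega^{5}$ along $Z\to B\Sigma_{5}$ gives functors
\[
R_{n}\colon\Seq(\cat{M})\to\cat{M}^{Z},\qquad R_{n}X=\Omega^{5}X_{n}.
\]
By Lemma~\ref{lem-balanced} with $r=5$, an object $X$ is balanced if and
only if every $R_{n}X$ is constant.

\begin{theorem}\label{thm-abstract}
Suppose $\cat{M}$ is any $\infty$-category with an action.
\begin{enumerate}
\item The functor $U\colon\Sym(\cat{M})\to\Seq(\cat{M})$ is a
monomorphism.
\item A functor $\cat{L}\to\Seq(\cat{M})$ lifts if and only if its
composite with each $R_{n}$ is constant. In particular, an object lifts
if and only if it is balanced.
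\item Suppose $\cat{M}$ has equalizers and $\Omega$ preserves them. Then
a map $f$ between balanced objects lifts if and only if $E(f)$ is
balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\Phi=\map(\cat{L},\cat{M})$ inherits an action. Since
$\map(\cat{L},-)$ preserves limits, it takes $U$ to
$\Sym(\Phi)\to\Seq(\Phi)$. Proposition~\ref{prop-spaces} now proves~(1).
Together with Lemma~\ref{lem-balanced}, it shows that a point $x$ of
$\Seq(\Phi)$ lifts if and only if $\Alt_{5}$ acts trivially on every
$\Omega^{5}x_{n}$. Equivalently, each of the maps
$Z\to B\Sigma_{5}\to\Phi$ given by these actions is null. These maps are
adjoint to the functors $R_{n}x\colon\cat{L}\to\cat{M}^{Z}$, which
proves~(2).

Under the hypothesis of~(3), $\Seq(\cat{M})$ has equalizers, formed
levelwise, and $R_{n}E(f)\simeq E(R_{n}f)$. The domain and codomain of
$R_{n}f$ are constant. By Proposition~\ref{prop-equalizer}, $R_{n}f$ is
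constant if and only if $R_{n}E(f)$ is. So~(3) follows from~(2).
\end{proof}

For model categories, the theorem reads as follows.

\begin{theorem}\label{thm-image}
Let $X$ and $Y$ be $\Omega$-spectra in $\SpS$.
\begin{enumerate}
\item The map $\map(X,Y)\to\map(UX,UY)$ is an inclusion of components.
Its image contains all the equivalences.
\item A point $f$ of $\map(UX,UY)$ is in this image if and only if the
homotopy equalizer of $f$ with itself is balanced.
\item An $\Omega$-spectrum in $\SpN$ is weakly equivalent to the
underlying spectrum of a symmetric $\Omega$-spectrum if and only if it
is balanced. In that case its space of lifts to $\SpS_{\infty}$ is
contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\infty$-category $\cat{C}_{\infty}$ is complete and $\Omega$ is a
right adjoint. Apply Proposition~\ref{prop-rectify},
Theorem~\ref{thm-abstract} and Lemma~\ref{lem-mono}. An equivalence
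$UX\to UY$ lifts because, as a point of
$\map(\Delta^{1},\Seq(\cat{C}_{\infty}))$, it lies in the component of
the identity of $UX$.
\end{proof}

\section{The comparison theorem}\label{sec-comparison}

In this section we determine when $U$ is a Quillen equivalence, and we
show that the resulting condition can often be tested on a small class
of objects. It is convenient to attach the condition to objects of
$\cat{C}$.

\begin{definition}\label{defn-good}
An object $A$ of $\cat{C}_{\infty}$ is \emph{good} if $c$ acts trivially
on $[A,\Omega^{3}Y]$ for every infinite loop object $Y$.
\end{definition}

If $A$ is cofibrant and $X$ is an $\Omega$-spectrum, then
\[
[F_{0}(A\otimes K^{\otimes m}),X]\cong[A\otimes K^{\otimes m},X_{0}]
\cong[A,\Omega^{m}X_{0}].
\]
So, by the Yoneda lemma, $A$ is good if and only if $F_{0}(1\otimes c)$
is the identity of $F_{0}(A\otimes K^{\otimes3})$ in $\ho\SpN$. More
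generally, let $N_{m}(A)$ be the kernel of the action of $\Sigma_{m}$ on
$F_{0}(A\otimes K^{\otimes m})$ in $\ho\SpN$.

\begin{lemma}\label{lem-dichotomy}
Let $A$ be cofibrant. If $A$ is good, then $N_{m}(A)\supseteq\Alt_{m}$
for all $m$. If $A$ is not good, then $N_{m}(A)$ is trivial for all $m$.
\end{lemma}

\begin{proof}
The group $N_{m}(A)$ consists of the permutations that act trivially on
$[A\otimes K^{\otimes m},Y]$ for every infinite loop object $Y$. There
is a $\Sigma_{m}$-equivariant bijection
\[
[A\otimes K^{\otimes m+1},Y]\cong[A\otimes K^{\otimes m},\Omega Y],
\]
and $\Omega Y$ runs through the infinite loop objects as $Y$ does. Hence
$N_{m}(A)=N_{m+1}(A)\cap\Sigma_{m}$. The union of the $N_{m}(A)$ is a
normal subgroup of $\Sigma_{\infty}$, so it is trivial or contains
$\Alt_{\infty}$. It contains $c$ exactly when $A$ is good.
\end{proof}

For a cofibrant $L\in\cat{D}$, we write $X\otimes L$ for the spectrum
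with levels $X_{n}\otimes L$ whose structure maps use the twist
$L\otimes K\cong K\otimes L$. The right adjoint $X\mapsto X^{L}$ is also
formed levelwise. This is a Quillen adjunction on $\SpN$, since it is
one for the projective model structure and
$s_{n}^{A}\otimes L\cong s_{n}^{A\otimes L}$. Conditions~(4) and~(5)
below are the main hypothesis and the last conclusion
of~\cite[Theorem~9.1]{hovey}.

\begin{theorem}\label{thm-comparison}
The following conditions are equivalent.
\begin{enumerate}
\item The adjunction $V\colon\SpN\rightleftarrows\SpS\colon U$ is a
Quillen equivalence.
\item Every $\Omega$-spectrum in $\SpN$ is balanced.
\item Every cofibrant object of $\cat{C}$ is good.
\item The functor $X\mapsto X\otimes K$ is a Quillen equivalence of
$\SpN$.
\item There is a bijection
\[
\ho\SpN(F_{0}A,F_{0}B)\cong\ho\SpS(F_{0}A,F_{0}B),
\]
natural in the cofibrant objects $A$ and $B$ of $\cat{C}$.
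\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(1) implies~(2) by Theorem~\ref{thm-image}(3). If~(2) holds,
then in particular every homotopy equalizer is balanced. So
Theorem~\ref{thm-image} shows that the derived functor of $U$ is
essentially surjective and fully faithful, and~(1) holds.
Conditions~(2) and~(3) are equivalent by the Yoneda lemma in
$\ho\cat{C}$.

The functor $X\mapsto X\otimes K$ is a Quillen equivalence of
$\SpS$~\cite[Theorem~7.10]{hovey}, and $U(X^{K})=(UX)^{K}$. So~(1)
implies~(4). Suppose~(4) holds. Then the derived functor of
$X\mapsto X^{K^{\otimes3}}$ is a self-equivalence of $\ho\SpN$, on which
$\Sigma_{3}$ acts by natural automorphisms. The group of natural
automorphisms of an equivalence is isomorphic to that of the identity
functor, which is abelian. So the commutator $c$ acts trivially.
Evaluating at level $n$ gives~(2).

Since $VF_{0}\cong F_{0}$, condition~(1) implies~(5). Suppose~(5) holds.
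Let $A$ be cofibrant, put $B=A\otimes K^{\otimes3}$, and let $Y$ be a
fibrant replacement of $F_{0}B$ in $\SpS$. Since $UY$ is balanced,
precomposition with $F_{0}(1\otimes c)$ is the identity of
\[
\ho\SpS(F_{0}B,F_{0}B)\cong[A,\Omega^{3}Y_{0}].
\]
By naturality, it is also the identity of $\ho\SpN(F_{0}B,F_{0}B)$.
Applying this to the identity map of $F_{0}B$, we find that $A$ is good.
So~(3) holds.
\end{proof}

The last statement of the next corollary confirms, under the standing
assumptions alone, what is suggested after~\cite[Theorem~9.3]{hovey}.

\begin{corollary}\label{cor-permutation}
Suppose that for every cofibrant $A$ there is an $m$ such that
$\Sigma_{m}$ does not act faithfully on $A\otimes K^{\otimes m}$ in
$\ho\cat{C}$. Then $U$ is a Quillen equivalence. In particular, this is
so if some nontrivial permutation is the identity of some
$K^{\otimes m}$ in $\ho\cat{D}$.
\end{corollary}

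\begin{proof}
Every cofibrant $A$ is good, by Lemma~\ref{lem-dichotomy}.
\end{proof}

Let $QS$ be a cofibrant replacement of the unit. Smith's obstruction is
the implication from~(1) to~(3) in the following corollary.

\begin{corollary}\label{cor-unit}
The following conditions on $K$ are equivalent.
\begin{enumerate}
\item The functor $U$ is a Quillen equivalence for $\cat{C}=\cat{D}$.
\item The functor $U$ is a Quillen equivalence for every $\cat{C}$.
\item The endomorphism monoid of $F_{0}QS$ in
$\ho Sp^{\mathbb{N}}(\cat{D},K)$ is commutative.
\item The automorphism group of $F_{0}QS$ in
$\ho Sp^{\mathbb{N}}(\cat{D},K)$ has no subgroup isomorphic to
$\Sigma_{\infty}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly~(2) implies~(1), and~(3) implies~(4).

To deduce~(3) from~(1), it suffices to show that $F_{0}QS$ is the unit
of a monoidal structure on $\ho Sp^{\Sigma}(\cat{D},K)$. The projective
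homotopy category is closed symmetric monoidal with this
unit~\cite[Theorem~7.3]{hovey}, and the stable homotopy category is its
reflective subcategory of $\Omega$-spectra. A level fibrant $Y$ is an
$\Omega$-spectrum if and only if $Y\to\Hom(F_{1}K,Y)$ is a level
equivalence, where $\Hom$ is the internal function object. This property
passes from $Y$ to $\Hom(X,Y)$ for any cofibrant $X$. So Day's
reflection theorem~\cite{day} provides the monoidal structure.

Now assume~(4). For an $\Omega$-spectrum $X$ in $\cat{D}$, we have
natural bijections
\[
[F_{0}QS,X]\cong[QS\otimes K^{\otimes m},X_{m}].
\]
The actions of $\Sigma_{m}$ on the right side are compatible as $m$
varies. They define an action of $\Sigma_{\infty}$ on $F_{0}QS$ whose
kernel is the union of the $N_{m}(QS)$. This kernel is nontrivial, so
$QS$ is good by Lemma~\ref{lem-dichotomy}. Let $A\in\cat{C}$ be
cofibrant and let $Y\in\cat{C}$ be a fibrant infinite loop object. The
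enriched function object $\Hom(A,Y)\in\cat{D}$ is again an infinite loop
object, and
\[
[A,\Omega^{3}Y]\cong[QS,\Omega^{3}\Hom(A,Y)]
\]
equivariantly. So $A$ is good, and~(2) holds.
\end{proof}

We next ask which objects have to be tested. It is not enough in general
to test generators (see Remark~\ref{rem-generators}), but we have the
following substitute.

\begin{proposition}\label{prop-colimits}
Suppose $\cat{A}$ is a full subcategory of $\cat{C}_{\infty}$ that
consists of good objects and is closed under coequalizers. Then the
colimit in $\cat{C}_{\infty}$ of any small diagram in $\cat{A}$ is good.
\end{proposition}

\begin{proof}
The action of $\Sigma_{5}$ gives a colimit-preserving functor
\begin{equation}\label{eq-Lambda}
\Lambda\colon\cat{C}_{\infty}\to\Seq(\cat{C}_{\infty})^{Z},\qquad
\Lambda A=F_{0}(A\otimes K^{\otimes5}).
\end{equation}
By Lemma~\ref{lem-dichotomy}, $A$ is good if and only if $\Lambda A$ is
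constant. If $u$ is a map in $\cat{A}$, then the domain and codomain of
$\Lambda u$ are constant, and so is the coequalizer of $\Lambda u$ with
itself. By the dual of Proposition~\ref{prop-equalizer}, $\Lambda u$ is
constant. By Lemma~\ref{lem-mono}, the restriction of $\Lambda$ to
$\cat{A}$ factors through the diagonal. The diagonal preserves colimits,
so the result follows.
\end{proof}

\begin{corollary}\label{cor-compact}
Suppose $\cat{C}_{\infty}$ is compactly generated and $-\otimes K$
preserves compact objects. Then $U$ is a Quillen equivalence if and only
if for every compact $A$ there is an $m$ such that
$1\otimes c\otimes1$ is the identity of
$A\otimes K^{\otimes3}\otimes K^{\otimes m}$ in $\ho\cat{C}$.
\end{corollary}

\begin{proof}
If the condition holds, the compact objects are good by
Lemma~\ref{lem-dichotomy}. They are closed under finite colimits, and
every object is a filtered colimit of them. So every object is good by
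Proposition~\ref{prop-colimits}.

Conversely, suppose $A$ is compact and good, and put
$B=A\otimes K^{\otimes3}$. Define
$X_{n}=\colim_{m}\Omega^{m}(B\otimes K^{\otimes n+m})$ in
$\cat{C}_{\infty}$, the maps being given by the unit of the adjunction.
Our hypotheses imply that $\Omega$ preserves filtered colimits, so
$X_{n}\simeq\Omega X_{n+1}$. Since $B$ is compact,
\[
[B,X_{0}]\cong\colim_{m}\,[B\otimes K^{\otimes m},B\otimes K^{\otimes m}].
\]
The class of the identity is fixed by $c$, and this is the stated
condition.
\end{proof}

\section{Full faithfulness}\label{sec-full}

By Theorem~\ref{thm-image}, the derived functor $RU$ is always faithful,
and if it is full on homotopy categories then it is an equivalence on
function complexes. In this section we decide when this happens. We
first show that the fullness in Lurie's theorem does not survive the
removal of stability.

\begin{example}\label{ex-not-full}
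Let $\cat{C}=\cat{D}$ be the category $\sset^{\Sigma}$ of symmetric
sequences of simplicial sets, with the convolution product and the
projective model structure. This is the projective model structure on
$Sp^{\Sigma}(\sset,\emptyset)$, so it satisfies our assumptions
by~\cite[Theorems~7.2 and~7.3]{hovey}. Let $K$ be the symmetric sequence
consisting of a point in degree one. Then $K^{\otimes P}$ is
corepresented by $P$, and $(\Omega^{P}Y)(Q)=Y(P\amalg Q)$. So
$\cat{C}_{\infty}\simeq\Fun(\Sigma,\Spc)$, with the action given by
precomposition. Passing to limits, we identify $RU$ with
\[
g^{*}\colon\Fun(G,\Spc)\to\Fun(T,\Spc).
\]
On maps from the constant diagram $*$ to the constant diagram with value
$T$, this functor induces $\map(G,T)\to\map(T,T)$. The identity of $T$
is not in the image, since it does not kill $\Alt_{\infty}$. So $RU$ is
not full. The same happens for pointed simplicial sets, as one sees from
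the constant diagrams $S^{0}$ and $T_{+}$.
\end{example}

\begin{theorem}\label{thm-full}
The following conditions are equivalent.
\begin{enumerate}
\item The functor $RU$ is fully faithful.
\item The balanced $\Omega$-spectra are closed under homotopy limits in
$\SpN$.
\item The balanced $\Omega$-spectra are closed under homotopy equalizers
in $\SpN$.
\end{enumerate}
\end{theorem}

\begin{proof}
If~(1) holds, the balanced objects form the essential image of a fully
faithful right adjoint, so~(2) holds. Condition~(2) contains~(3),
and~(3) implies~(1) by Theorem~\ref{thm-image}.
\end{proof}

There is a convenient sufficient condition. Call a space $W$
\emph{$Z$-null} if $W\to\map(Z,W)$ is an equivalence. Such spaces are
closed under limits. By Theorem~\ref{thm-acyclic}, $W$ is $Z$-null if
there is no nontrivial homomorphism from $\Gamma$ to any of its
fundamental groups. In particular, loop spaces are $Z$-null.

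\begin{definition}\label{defn-tame}
The pair $(\cat{C},K)$ is \emph{tame} if $\map(A,Y)$ is $Z$-null for
every $A\in\cat{C}$ and every infinite loop object $Y$.
\end{definition}

\begin{lemma}\label{lem-tame}
The pair $(\cat{C},K)$ is tame if $\cat{C}$ is stable. It is also tame
if $\cat{D}$ is pointed and $K$ lies in the closure of the suspensions
under homotopy colimits; for example, if $\cat{D}=\sset_{*}$ and $K$ is
connected.
\end{lemma}

\begin{proof}
In the stable case all function complexes are loop spaces. In the second
case, consider the $L\in\cat{D}_{\infty}$ such that
$\map(A\otimes L,Y')$ is $Z$-null for all $A$ and $Y'$. This class
contains the suspensions and is closed under colimits, so it contains
$K$. If $Y\simeq\Omega Y'$, then $\map(A,Y)\simeq\map(A\otimes K,Y')$.
\end{proof}

In the stable presentable case, part~(1) of the next theorem is the
theorem of Lurie quoted in the Introduction.

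\begin{theorem}\label{thm-tame}
Suppose $(\cat{C},K)$ is tame.
\begin{enumerate}
\item The functor $RU$ is fully faithful.
\item There is a left Bousfield localization of $\SpN$ whose fibrant
objects are the balanced $\Omega$-spectra, and $V$ is a Quillen
equivalence from this localization to $\SpS$.
\item The good objects of $\cat{C}$ are closed under all homotopy
colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\colon X\to Y$ be a map of balanced objects. Then $R_{n}f$ is
given by a map $Z\to\map(\Omega^{5}X_{n},\Omega^{5}Y_{n})$. This map is
null, since $\Omega^{5}Y_{n}$ is an infinite loop object. So $f$ lifts
by Theorem~\ref{thm-abstract}(2), which proves~(1).

For~(2), localize $\SpN$ at maps of cofibrant objects representing
\[
F_{n}(A\otimes K^{\otimes5})\longrightarrow
F_{n}\Bigl(\colim_{Z}A\otimes K^{\otimes5}\Bigr),
\qquad A\in\cat{G},\ n\geq0,
\]
where the colimit is formed in $\cat{C}_{\infty}$. The functors
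$\map(A,-)$ with $A\in\cat{G}$ jointly detect weak
equivalences~\cite[Proposition~3.2]{hovey}. So an $\Omega$-spectrum $X$
is local if and only if the projection
$\lim_{Z}R_{n}X\to\Omega^{5}X_{n}$ at $z_{0}$ is an equivalence for all
$n$. If it is, then the limit cone identifies $R_{n}X$ with a constant
object, as $Z$ is connected. Conversely, suppose $R_{n}X$ is constant.
Then $\map(A,-)$ takes the projection to the evaluation map
$\map(Z,W)\to W$, where $W=\map(A,\Omega^{5}X_{n})$, and this is an
equivalence by tameness. Thus the local objects are the balanced
$\Omega$-spectra.

Since $UY$ is local for every symmetric $\Omega$-spectrum $Y$, the
functor $V$ takes the displayed maps to stable equivalences. So it is a
left Quillen functor on the localization. It is a Quillen equivalence
by~(1) and Theorem~\ref{thm-image}(3).

For~(3), note that each mapping space of $\Seq(\cat{C}_{\infty})$ is a
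limit of spaces $\map(X_{n},Y_{n})$, and so is $Z$-null. The diagonal
$\Seq(\cat{C}_{\infty})\to\Seq(\cat{C}_{\infty})^{Z}$ is therefore fully
faithful. It preserves colimits, so the constant objects are closed
under colimits. Now apply the functor $\Lambda$ of~\eqref{eq-Lambda}.
\end{proof}

\begin{remark}\label{rem-generators}
Definition~\ref{defn-good} makes sense for any action, and for general
actions on presentable $\infty$-categories part~(3) is false. Let
$\cat{M}$ be the $\infty$-category of triples $(X,Y,\phi)$, where $X$
and $Y$ are spaces and $\phi\colon\Sigma\to\map(X,Y)$. Let finite sets
act by precomposition on $\phi$. Then $\cat{M}$ is a category of
diagrams of spaces, generated under colimits by the two objects that
corepresent $X$ and $Y$. These objects are good, since permutations act
trivially on $X$ and $Y$. But $\Seq(\cat{M})$ and $\Sym(\cat{M})$ are
obtained by replacing $\Sigma$ by $T$ and by $G$, and the object
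$(*,T,1_{T})$ of $\Seq(\cat{M})$ does not lift.
\end{remark}

\section{Simplicial sets and chain complexes}\label{sec-examples}

In this section we take $\cat{C}=\cat{D}$, and we find all the $K$ for
which $U$ is a Quillen equivalence in two basic cases. We identify the
derived category $D(k)$ of a field $k$ with the category of graded
vector spaces. The following lemma extends Hovey's remark on Moore
spaces~\cite[Section~9]{hovey} to objects with no finiteness properties.

\begin{lemma}\label{lem-field}
Suppose $h\colon\ho\cat{D}\to D(k)$ is a symmetric monoidal functor with
a right adjoint. If $U$ is a Quillen equivalence, then $hK$ has total
dimension at most one.
\end{lemma}

\begin{proof}
Suppose $H=hK$ contains linearly independent homogeneous vectors $v$ and
$w$. Let $H'$ be $H$, regraded so that $v$ has degree zero, and let $W$
be the colimit of the $(H')^{\otimes m}$ along the maps $-\otimes v$.
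Then $W\neq0$ and $H'\otimes W\cong W$. So $\Hom(H,-)$ takes the graded
dual $W^{*}$ to a shift of itself. It follows that every shift $Y$ of
$W^{*}$ belongs to a sequence $Y=Y_{0},Y_{1},\dots$ with
$Y_{n}\cong\Hom(H,Y_{n+1})$. If $\rho$ is the right adjoint of $h$, then
$\rho\Hom(H,-)\cong\Omega\rho$. So $\rho Y$ is an infinite loop object.

The permutation $c$ does not fix $v\otimes v\otimes w$. Choose the shift
$Y$ so that it is nonzero in the degree of this element. Then $c$ acts
nontrivially on
$[H^{\otimes3},Y]\cong[K^{\otimes3},\rho Y]\cong[QS,\Omega^{3}\rho Y]$.
So $QS$ is not good, and $U$ is not a Quillen equivalence by
Theorem~\ref{thm-comparison}.
\end{proof}

\begin{theorem}\label{thm-spaces}
Let $K$ be a pointed simplicial set. The forgetful functor
\[
Sp^{\Sigma}(\sset_{*},K)\to Sp^{\mathbb{N}}(\sset_{*},K)
\]
is a Quillen equivalence if and only if either $K$ is weakly equivalent
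to $S^{0}$, or $K$ is connected and $\widetilde{H}_{*}(K;k)$ has total
dimension at most one for $k=\mathbb{Q}$ and for every
$k=\mathbb{F}_{p}$.
\end{theorem}

\begin{proof}
If $K\simeq S^{0}$, then Corollary~\ref{cor-permutation} applies.
Suppose $K$ is connected and satisfies the condition on homology. By
Lemma~\ref{lem-tame} and Theorem~\ref{thm-tame}, the good objects are
closed under pointed homotopy colimits.

Let $k$ be a prime field, and consider the Moore space $M(k,n)$ with
$n\geq3$. The space $M(k,n)\wedge K^{\wedge3}$ is simply connected, and
its reduced integral homology is $\widetilde{H}_{*}(K;k)^{\otimes3}$,
shifted up by $n$. So it is contractible, or it is a Moore space
$M(k,n')$ with $n'\geq3$. The homotopy classes of self-maps of such a
Moore space form the ring $k$, except that they form $\mathbb{Z}/4$ when
$k=\mathbb{F}_{2}$. These rings are commutative, so the commutator $c$
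acts as the identity. Hence $M(k,n)$ is good.

For a prime $p$ and an integer $a\geq1$, there is a cofiber sequence
\[
M(\mathbb{Z}/p,3)\to M(\mathbb{Z}/a,4)\to M(\mathbb{Z}/ap,4),
\]
whose first map is the collapse onto the top cell followed by the
inclusion of the bottom cell. By induction, every $M(\mathbb{Z}/a,4)$ is
good. So is $M(\mathbb{Q}/\mathbb{Z},4)$, which is a telescope of these
spaces. The cofiber sequence
\[
M(\mathbb{Q},4)\to M(\mathbb{Q}/\mathbb{Z},4)\to S^{5}
\]
shows that $S^{5}$ is good. Hence every $4$-connected space is good. In
particular, $A\wedge K^{\wedge5}$ is good for every $A$. Then $N_{8}(A)$
contains a $3$-cycle, so $A$ is good by Lemma~\ref{lem-dichotomy}. By
Theorem~\ref{thm-comparison}, $U$ is a Quillen equivalence.

Conversely, suppose $U$ is a Quillen equivalence. The condition on
homology follows from Lemma~\ref{lem-field}, applied to reduced chains
with coefficients in $k$. It remains to show that $K\simeq S^{0}$ if $K$
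is not connected. In that case the condition on homology forces $K$ to
have exactly two components, both with the integral homology of a point.
Call them $K_{0}$ and $K_{1}$, with the base point in $K_{0}$.

A vertex of $K_{1}$ gives a map $e\colon S^{0}\to K$ that has a
retraction. Let $W$ be the colimit of the $K^{\wedge m}$ along the maps
$1\wedge e$. Then $K\wedge W\cong W$, and $S^{0}$ is a retract of $W$.
So every pointed Kan complex $Y$ is a retract of an infinite loop
object, namely $Y^{W}$. Since $S^{0}$ is good, $c$ acts trivially on
$[K^{\wedge3},Y]$ for all $Y$. That is, $c$ is the identity of
$K^{\wedge3}$ in $\ho\sset_{*}$.

The component of $K^{\wedge3}$ that misses the base point is
$K_{1}\times K_{1}\times K_{1}$. So the cyclic permutation of
$(\pi_{1}K_{1})^{3}$ is an inner automorphism. Inner automorphisms
preserve each factor, so $\pi_{1}K_{1}$ is trivial and $K_{1}$ is
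contractible. Thus $K\simeq K_{0}\vee S^{0}$. The fundamental group of
$K^{\wedge3}$ at the base point is then the free product of three copies
of $\pi_{1}K_{0}$, which $c$ permutes cyclically. So $\pi_{1}K_{0}$ is
trivial, $K_{0}$ is contractible, and $K\simeq S^{0}$.
\end{proof}

For a finite connected $K$, the condition says that $K$ has the integral
homology of a point or of a sphere. There are many more infinite
examples, such as the wedge over all primes $p$ of the Moore spaces
$M(\mathbb{Z}/p^{\infty},p)$.

\begin{theorem}\label{thm-chains}
Let $R$ be a commutative Noetherian ring, let $\cat{C}=\cat{D}$ be the
category of unbounded chain complexes over $R$ with the projective model
structure, and let $K$ be cofibrant. Then $U$ is a Quillen equivalence
if and only if $H_{*}(K\otimes_{R}k(\mathfrak{p}))$ has total dimension
at most one for the residue field $k(\mathfrak{p})$ of every prime ideal
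$\mathfrak{p}$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem-field}. If it holds, then
$k(\mathfrak{p})\otimes_{R}K^{\otimes3}$ has an abelian automorphism
group in $D(k(\mathfrak{p}))$, so $c$ acts on it as the identity. Hence
all shifts of all residue fields are good. The residue fields generate
$D(R)$ as a localizing subcategory~\cite[Theorem~2.8]{neeman}. So every
object is good by Lemma~\ref{lem-tame} and Theorem~\ref{thm-tame}(3).
\end{proof}

\appendix

\section{Spectra as homotopy limits}\label{sec-appendix}

Here we prove Proposition~\ref{prop-rectify}. Rectification theorems of
this kind are due to Balzin~\cite{balzin} and Harpaz~\cite{harpaz}. We
give an argument because our model categories need be neither simplicial
nor combinatorial.

We use the following consequence of the monadicity
theorem~\cite[Corollary~4.7.3.16]{ha}. Let
$\theta\colon\cat{P}\to\cat{P}'$ be a functor between cocomplete
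$\infty$-categories over an $\infty$-category $\cat{Q}$. Suppose the two
functors to $\cat{Q}$ are conservative, preserve colimits, and have left
adjoints $F$ and $F'$. If the canonical map $F'\to\theta F$ is an
equivalence, then so is $\theta$.

\begin{proof}[Proof of Proposition~\ref{prop-rectify}]
Let $\cat{J}$ be $\mathbb{N}$ in the case of spectra and $\cat{I}$ in
the case of symmetric spectra. For $i\colon m\to n$ in $\cat{J}$, write
$i^{*}=\Omega^{n\setminus i(m)}$, with left adjoint
$i_{!}=-\otimes K^{\otimes(n\setminus i(m))}$. A spectrum of either kind
is the same as a family of objects $X_{n}$ together with maps
$X_{m}\to i^{*}X_{n}$, one for each map $i$ of $\cat{J}$, compatible
with identities and composition. Indeed, an injection $m\to n$ is the
standard inclusion followed by a permutation, which is unique up to
$\Sigma_{n-m}$. The equivariance axiom for symmetric spectra says
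exactly that the resulting maps are well defined and compatible. In
these terms,
\begin{equation}\label{eq-free}
(F_{m}A)_{n}=\coprod_{i\in\cat{J}(m,n)}i_{!}A.
\end{equation}

Let $q\colon\cat{E}\to\cat{J}$ be the cartesian fibration classified by
the composite $\cat{J}^{\op}\to\cat{B}^{\op}\to\Cat$ given by the action
on $\cat{C}_{\infty}$. A level fibrant spectrum is a section of the
corresponding fibration with fiber $\cat{C}^{f}$. The localization
functor $\cat{C}^{f}\to\cat{C}_{\infty}$ is compatible with the actions,
so such a spectrum gives a section of $q$. Level equivalences give
equivalences of sections. If $\cat{P}$ is the $\infty$-category of the
projective model structure, we obtain a functor
\[
\theta\colon\cat{P}\to\Sect(q)
\]
over $\cat{Q}=\prod_{n}\cat{C}_{\infty}$. By construction, these
functors take $U$ to restriction of sections from $\cat{I}$ to
$\mathbb{N}$.

We check the hypotheses of the criterion above. Both functors to
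$\cat{Q}$ are conservative. For the projective model structure,
$\Ev_{n}$ is a right Quillen functor. It is also a left Quillen functor,
because it has a right adjoint and projective (trivial) cofibrations are
level (trivial) cofibrations; see Remarks~1.4 and~6.4, Proposition~1.12
and Section~7 of~\cite{hovey}. So $\cat{P}\to\cat{Q}$ preserves
colimits. Its left adjoint $F$ takes a family of cofibrant objects
$A_{m}$ to $\coprod_{m}F_{m}A_{m}$.

Each $i^{*}$ has a left adjoint on $\cat{C}_{\infty}$, the derived
functor of $i_{!}$. So $q$ is also a cocartesian fibration, with
cocomplete fibers and colimit-preserving transition functors. Hence all
small $q$-colimits exist, and they are computed by pushing a diagram
into a single fiber~\cite[4.3.1.9--4.3.1.11]{htt}. It follows that
$\Sect(q)$ has colimits, formed levelwise~\cite[Lemma~3.2.2.9]{ha}. It
also follows that evaluation at $m$ has a left adjoint $F_{m}'$, given
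by relative left Kan extension along $\{m\}\to\cat{J}$; to see this,
apply~\cite[4.3.2.15 and~4.3.2.17]{htt} to the mapping cylinder of that
functor. The value of this Kan extension at $n$ is a colimit over the
discrete category $\cat{J}(m,n)$. So $(F_{m}'A)_{n}$ is given
by~\eqref{eq-free}, interpreted in $\cat{C}_{\infty}$.

Suppose the $A_{m}$ are cofibrant. Then so are the $i_{!}A_{m}$, and
their coproduct in $\cat{C}$ is also their coproduct in
$\cat{C}_{\infty}$. On the summand indexed by $i\colon m\to n$, the
canonical map $F'\to\theta F$ is obtained by applying $i_{!}$ to the
unit at level $m$ and composing with the structure map of $i$. This is
the inclusion of the summand indexed by $i$. So $F'\to\theta F$ is an
equivalence, and therefore $\theta$ is an equivalence.

The $\infty$-category of the stable model structure is the full
subcategory of $\cat{P}$ on the $\Omega$-spectra. Every map of $\cat{J}$
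is a composite of isomorphisms and standard inclusions $n\to n+1$. So
$\theta$ identifies the $\Omega$-spectra with the sections that take
every map to a cartesian edge. These sections form
$\lim_{\cat{J}^{\op}}\cat{C}_{\infty}$,
by~\cite[Corollary~3.3.3.2]{htt}.
\end{proof}

\end{document}
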